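\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}

\title{Orbitopes of Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

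\begin{document}

\begin{abstract}
We study convex hulls of orbits that are compact symmetric spaces. If such an
orbitope is centrally symmetric, then it is a spectrahedron if and only if it is
basic closed, if and only if the orbit is a standard embedded symmetric
$R$-space. This holds in every representation. We also classify the
spectrahedral ones in irreducible representations, provided that some scalar
other than $1$ preserves the orbit. Exactly four more orbits appear:
$SU(3)/SO(3)$, $SU(3)$, $SU(6)/Sp(3)$ and $E_6/F_4$. These results extend the
theorems of Sanyal, Sottile and Sturmfels on the spectrahedrality of Grassmann
and tautological orbitopes.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $G$ act orthogonally on a real vector space.
The convex hull $\calO$ of an orbit $X=G\cdot v$ is an \emph{orbitope}. We call
$X$ a \emph{symmetric orbit} if $v$ is annihilated by the fixed subalgebra of an
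involution of the Lie algebra of $G$. Oriented Grassmannians, Veronese
varieties, trigonometric moment curves and compact connected matrix groups are
all symmetric orbits.

Sanyal, Sottile and Sturmfels asked which orbitopes are \emph{spectrahedra},
that is, solution sets of linear matrix inequalities. They also asked which have
the weaker property of being \emph{basic closed}, that is, defined by finitely
many simultaneous inequalities $p_j\ge0$ with polynomials $p_j$
\cite[Questions 4 and 8]{SSS}. They showed that Schur--Horn orbitopes,
$\conv(SO(3))$ and the Grassmann orbitopes $\mathcal G_{2,n}$ are spectrahedra,
while $\mathcal G_{3,6}$ is not. Saunderson, Parrilo and Willsky \cite{SPW} added
$\conv(SO(n))$ to the positive list. Kobert and Scheiderer \cite{KS} unified
these results by proving that all orbitopes of polar representations are
spectrahedra. On the negative side, Sinn \cite{Sinn} showed that the
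Barvinok--Novik orbitopes of dimension at least four are not basic closed, and
Scheiderer \cite{Sch} found Veronese orbitopes that are not even projected
spectrahedra.

This paper proves a converse to the theorem of Kobert and Scheiderer for
symmetric orbits. The following example shows both the method and the exceptions.

\begin{example}\label{ex:SU}
Let $t_1,\dots,t_4$ be positive with sum $\pi$. We shall see that the linear
function $\re\bigl(e^{-i\pi/4}\sum_j z_{jj}/\sin t_j\bigr)$ attains its maximum
over $SU(4)$ at both matrices
\[
 e^{i\pi/4}\,{\rm diag}(e^{it_1},\dots,e^{it_4})\qquad\text{and}\qquad
 e^{i\pi/4}\,{\rm diag}(e^{-it_1},\dots,e^{-it_4}).
\]
So an open family of chords of $SU(4)$ lies in the boundary of $\conv(SU(4))$.
A polynomial that vanishes on this boundary then vanishes on all chords,
including the one from ${\rm Id}$ to $-{\rm Id}$. Hence $\conv(SU(4))$ is not a
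spectrahedron. For $SU(3)$ no chord meets the interior, and $\conv(SU(3))$ turns
out to be a spectrahedron, bounded by the cubic $1-\tr(zz^*)+2\re\det z=0$.
\qed
\end{example}

A submanifold of Euclidean space is \emph{extrinsically symmetric} if it is
preserved by the reflection in each of its normal spaces. By a theorem of Ferus
\cite{Ferus}, the compact connected ones are the standard embedded symmetric
$R$-spaces, and these are orbits of polar representations. Our main result,
Theorem~\ref{thm:main}, says that if the convex hull of a symmetric orbit $X$ is
basic closed, then either $X$ is extrinsically symmetric or every chord of $X$
lies in the boundary. This settles both questions above for all symmetric orbits
with $X=-X$. Symmetric $R$-spaces have earlier characterizations by tightness
\cite{Kelly} and by the shape of their maximal tori \cite{EHQ}.

Section~2 collects our tools. Section~3 gives linear matrix inequalities for the
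four exceptional orbitopes named in the abstract (Theorem~\ref{thm:four}). One of
them is the special Lagrangian facet of $\mathcal G_{3,6}$. Section~4 proves the
main result. In Section~5 we show that there are no further exceptions in an
irreducible representation when a nontrivial scalar preserves the orbit
(Theorem~\ref{thm:irred}). Section~6 returns to the families in \cite{SSS} and
states what remains open.

\section{Setup and Tools}

\subsection{Symmetric spaces}

Our references are \cite{Hel1,Hel2}. Let $X=G\cdot v\subset V$ be a symmetric
orbit, with involution $\sigma$ and eigenspaces $\fg=\fk\oplus\fm$. After
translating $X$ and shrinking $V$, we assume that $X$ spans $V$ and that $G$ fixes
no nonzero vector. Thus $0$ is an interior point of $\calO$. Passing to a finite
cover and dropping factors that act trivially, we write
\[
 G/K\,=\,Z\times G_1/K_1\times\dots\times G_s/K_s ,
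\]
where $Z$ is a torus and the \emph{factors} $G_j/K_j$ are simply connected
irreducible symmetric spaces.

Fix a maximal abelian subspace $\fa\subset\fm$, identified with its dual, and put
$A=\exp\fa$. We call $A\cdot v$ the \emph{flat}. As $G=KAK$, every pair of points of
$X$ can be moved to a pair $(v,av)$ with $a\in A$. For $a=\exp H$ write
$a^\mu=e^{i\inner{\mu,H}}$. In $V\otimes\C$ we have $av=\sum_\mu a^\mu v_\mu$, and the
$\mu$ with $v_\mu\ne0$ are the \emph{frequencies} of $v$. We say that $X$ has
\emph{independent frequencies} if its nonzero frequencies are
$\pm\mu_1,\dots,\pm\mu_k$ with $\mu_1,\dots,\mu_k$ linearly independent.

Let $\Sigma$ be the restricted root system, with root spaces
$\fg_\alpha\subset\fg_\C$ and Weyl group $W$, and put $\Phi=2\Sigma$. We use the
Cartan--Helgason theorem \cite[Ch.~V, Thm.~4.1]{Hel2}. If an irreducible complex
module $V_\lambda$ has a nonzero $K$-fixed vector, then this vector is unique up to
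scaling and has a nonzero component in the highest weight line. That line is a
full weight space of $\fa$, and $\lambda\in\fa$ is dominant and integral for $\Phi$.

Hence $V\otimes\C=\bigoplus_{\lambda\in S}V_\lambda$ and $v=\sum v^\lambda$ with all
$v^\lambda\neq0$. Put $P_\lambda=\conv(W\lambda)$. The elements of
$E=\bigcup_{\lambda\in S}W\lambda$ are the \emph{extreme} frequencies, and $E=-E$. Each
frequency $\nu$ of $v^\lambda$ gives a complex-valued linear function on $V$,
\[
 \chi^\lambda_\nu(x)\,=\,\inner{x,v^\lambda_\nu}/|v^\lambda_\nu|^2,\qquad\text{with}\quad
 \chi^\lambda_\nu(ax)=a^\nu\chi^\lambda_\nu(x),\quad \chi^\lambda_\nu(v)=1 .
\]
For $\mu\in W\lambda$ we write just $\chi_\mu$. Then $\chi_{-\mu}=\overline{\chi_\mu}$. Since
$V_\lambda$ is a tensor product, $\chi_\mu$ is, on $G/K$, the product of a character
of $Z$ and the corresponding functions on the factors.

\begin{lemma}\label{lem:freq}
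Let $\lambda\in S$.
\begin{enumerate}
\item[(a)] The frequencies of $v^\lambda$ lie in $P_\lambda\cap(\lambda+\Z\Phi)$.
\item[(b)] If $\beta\in\Phi$ and $\inner{\lambda,\beta}>0$, then $\lambda-\beta$ is a frequency of $v^\lambda$.
\item[(c)] If $Y\in\fm\cap\fa^\perp$, then $Yv$ is orthogonal to every $v^\lambda_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\fk_\C$ is spanned by the centralizer of $\fa$ in $\fk$ and the
vectors $T+\sigma T$ with $T\in\fg_\alpha$. These are homogeneous for the grading by
$\Z\Sigma/2\Z\Sigma$. So every graded part of $v^\lambda$ is $K$-fixed, and uniqueness
gives (a). For $\beta=2\alpha$, the component of weight $\lambda-\alpha$ in
$(T+\sigma T)v^\lambda=0$ reads $Tv^\lambda_{\lambda-\beta}=-(\sigma T)v^\lambda_\lambda$. The right side
is nonzero for some $T$, which gives (b). Finally, $\Ad(a)\fk$ annihilates
$av^\lambda$, so $(\Ad(a)\fk)v$ is orthogonal to $av^\lambda$. For generic $a\in A$, the
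projection of $\Ad(a)\fk$ to $\fm$ is $\fm\cap\fa^\perp$. This gives (c).
\end{proof}

The first assertion below is the easy direction of the criterion in \cite{EHQ}.

\begin{proposition}\label{prop:suff}
If $X$ has independent frequencies, then it is extrinsically symmetric. If $X$ is
extrinsically symmetric, then $\calO$ is a spectrahedron.
\end{proposition}

\begin{proof}
By independence, $av-a^{-1}v$ lies in $\fa v$, so it is tangent to $X$ at $v$. The
vector $av+a^{-1}v$ is orthogonal to $\fa v$, and hence normal to $X$ by
Lemma~\ref{lem:freq}(c). So the reflection in the normal space at $v$ sends $av$ to
$a^{-1}v$. It commutes with $K$, and therefore preserves $X=KA\cdot v$. The second
assertion combines the theorems of \cite{Ferus} and \cite{KS} quoted in the
Introduction.
\end{proof}

\subsection{Convex geometry}

We need two ways to locate the maximum of a linear function on $X$. In both, $L$
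is the centralizer in $G$ of a subspace of $\fa$. Such a group is connected and
$\sigma$-stable, so that $L\cdot v=(L\cap K)A\cdot v$. The inequality in the next lemma
goes back to Clerc \cite{Clerc}.

\begin{lemma}\label{lem:perturb}
Let $\mu_1,\dots,\mu_k\in E$ be linearly independent, and let $L$ be the centralizer
of their span.
\begin{enumerate}
\item[(a)] We have $|\chi_{\mu_j}|\le1$ on $X$. If equality holds at $x$ for all $j$, then $x\in L\cdot v$.
\item[(b)] Let $f_0=\re\sum_j\gamma_j\chi_{\mu_j}$ with all $\gamma_j\neq0$. Every function
$f=\re\sum_{\lambda,\nu}\gamma^\lambda_\nu\chi^\lambda_\nu$ close enough to $f_0$ attains its
maximum over $X$ only at points of $L\cdot v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu\in W\lambda$ and $u=v^\lambda_\mu$. This is a highest weight vector for a
suitable order of the roots. Let $x=gv$ maximize $|\chi_\mu|$. Then
$\re\bigl(\inner{x,Tu}/\inner{x,u}\bigr)=0$ for all $T\in\fg$. As $T$ ranges over the
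orthogonal complement of the centralizer of $\mu$, the vector $Tu$ ranges over a
complex subspace, so $\inner{x,Tu}=0$ there. On the centralizer,
$Tu=i\inner{\mu,T}u$. Since $\Ad(g)\fk$ annihilates $x$, it follows that
$\mu\perp\Ad(g)\fk$, that is, $\Ad(g^{-1})\mu\in\fm$.

Elements of $\fm$ that are conjugate under $G$ are conjugate under $K$, because a
closed chamber of $\fa$ lies in a closed Weyl chamber of $G$. So some element of
$gK$ centralizes $\mu$, and $|\chi_\mu(x)|=1$. If $x$ maximizes all $|\chi_{\mu_j}|$,
apply this last step to a generic element of the span of the $\mu_j$. It gives
$g\in LK$.

(b) We work on $G/K$. The normal geodesics of the orbit of $L$ are
$t\mapsto l\exp(tY)v$, where $l\in L$ and $0\ne Y\in\fm\cap\fl^\perp$. By
Lemma~\ref{lem:freq}(c), the vector $Yv$ is orthogonal to
$(L\cap K)A\cdot v^\lambda=L\cdot v^\lambda$, whose span contains $l^{-1}v^\lambda_\nu$. So every $f$
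has derivative zero at $t=0$.

Next we compute a second derivative. Write $Y=Y_++Y_-$, with $Y_\pm$ in the sums of
positive and negative root spaces, for an order in which $Y_+u=0$. Then
$Y_+-Y_-\in\fk_\C$ and $[Y_+,Y_-]\in\fm_\C$. By Lemma~\ref{lem:freq}(c),
$\inner{v,Tu}=\inner{u,Tu}$ for all $T\in\fm_\C$. Hence
\[
 \inner{Y^2v,u}=-2\inner{Y_-v,Y_-u}=2\inner{v,[Y_+,Y_-]u}=2\inner{u,[Y_+,Y_-]u}=-2|Yu|^2 .
\]
This vanishes only if $Y$ centralizes $\mu$.

The maximum of $f_0$ is $\sum|\gamma_j|$. By (a), it is attained only at points $lv$
where all $\gamma_j\chi_{\mu_j}$ are positive. Since
$\chi_{\mu_j}(lx)=\chi_{\mu_j}(lv)\chi_{\mu_j}(x)$, the second derivative of $f_0$ along every
normal geodesic is negative at such points. For $f$ close to $f_0$, the maximizers
of $f$ are close to this compact set, and there $f$ strictly decreases along normal
geodesics. This proves (b).
\end{proof}

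\begin{lemma}\label{lem:levi}
Let $I$ be a set of simple roots and $L$ the centralizer of $I^\perp\subset\fa$. Let
$\pi$ be the projection of $V$ to the sum of the weight spaces of $V_\lambda$ with
weights in the face $F=\conv(W_I\lambda)$ of $P_\lambda$. Then
$\pi(X)\subset\conv\pi(L\cdot v)$.
\end{lemma}

\begin{proof}
Let $N\subset G_\C$ be generated by the root spaces of the negative roots outside
the span of $I$. Then $\pi\circ n=\pi$ for $n\in N$. The Lie algebras of $N$, $L_\C$ and
$K_\C$ span $\fg_\C$, so $NL_\C K_\C$ contains a Zariski open set and meets $G$ in a
dense set. Mostow's decomposition \cite{Mostow} states that
$L_\C=L\exp(i(\fl\cap\fm))\exp(i(\fl\cap\fk))$. So for $x$ in a dense subset of $X$,
\[
 \pi(x)=l\exp(iH)\,\pi(v)\qquad\text{with } l\in L,\ H\in\fa .
\]
For each vertex $\mu$ of $F$ we have $e^{-\inner{\mu,H}}=|\chi_\mu(l^{-1}x)|\le1$. Thus
$\inner{\cdot,H}\ge0$ on $F$. The Fourier transform of the Cauchy distribution is
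$e^{-|\xi|}$, so $\pi(x)$ is the average of the points $l\exp(tH)\pi(v)$ over a Cauchy
distributed $t\in\R$.
\end{proof}

\subsection{Algebraic geometry}

The following is an elementary instance of the fan obstruction to being basic,
for which see \cite{ABR}.

\begin{lemma}\label{lem:basic}
Suppose $\calO$ is basic closed. Let $m\colon\fa\to\calO$ be a real analytic map that
sends a nonempty open set to $\partial\calO$. Then $m(\fa)\subset\partial\calO$.
\end{lemma}

\begin{proof}
Let $\calO=\{p_1\ge0,\dots,p_k\ge0\}$ with all $p_j\neq0$. Expand
\[
 p_j(m(H)+tw)=t^{d_j}q_j(H,w)+O(t^{d_j+1}),
\]
where $q_j$ is analytic on $\fa\times V$ and not identically zero. On a dense open
set no $q_j$ vanishes. Suppose some $m(H)$ is an interior point. Then all $d_j$ are
even. Choose $(H,w)$ in the dense open set with $m(H)\in\partial\calO$ and $m(H)+w$
interior. Small $t>0$ shows that all $q_j(H,w)$ are positive. Then
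$m(H)-tw\in\calO$ for small $t>0$ as well. By convexity $m(H)$ is interior, a
contradiction.
\end{proof}

\section{Special Unitary Orbitopes}

Let $J$ be a simple Euclidean Jordan algebra of rank $n\ge3$ with unit $\one$. So $J$
consists of the Hermitian $n\times n$ matrices over $\R$, $\C$, $\mathbb H$, or, for $n=3$,
the octonions. Give $J_\C$ the inner product $\tr(x\bar y)$. Let $G$ be the identity
component of the group of unitary maps of $J_\C$ that preserve the determinant,
and put $X_J=G\cdot\one$. These orbits are
\[
 SU(n)/SO(n),\qquad SU(n),\qquad SU(2n)/Sp(n),\qquad E_6/F_4 .
\]
By Cartan's classification they are all the simply connected symmetric spaces of
type $A_{n-1}$, each in the representation that belongs to an end node of the
Dynkin diagram.

We use the following facts from \cite{FK}. Write $M_y$ for Jordan multiplication by
$y$. Then $\fg$ consists of the maps $D+iM_y$, with $D$ a derivation of $J$ and
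$\tr y=0$. The group $G$ preserves the Jordan triple product. Each element of $J$ is
diagonalized by an automorphism in $G$, and each element of $J_\C$ by an element of
$G$. The diagonal elements of $X_J$ form the flat
\[
 T=\{(z_1,\dots,z_n):|z_j|=1,\ z_1\cdots z_n=1\}.
\]
The functions $\chi_\mu$ are the diagonal entries and their conjugates. The next
statement is an analogue of Morgan's torus lemma \cite{Morgan}.

\begin{lemma}\label{lem:diag}
The diagonal of any element of $X_J$ lies in $\conv(T)$.
\end{lemma}

\begin{proof}
Let $b$ be diagonal, with entries of distinct nonzero absolute values. It suffices
to show that each maximizer $g\one$ of $\re\inner{\cdot,b}$ on $X_J$ is diagonal. The
vector $g^{-1}b$ is normal to $X_J$ at $\one$, so it lies in $J+i\R\one$. After changing
$g$ by an automorphism, $g^{-1}b$ is diagonal. The odd powers of $b$ under the triple
product span the diagonal subspace. So $g$ preserves that subspace, and $g\one$ is
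diagonal.
\end{proof}

Now let $n=3$, and let $b^\#$ be the adjugate of $b$, so that $\tr(b^\#z)$ is the
derivative of $\det$ at $b$ in the direction $z$. The space
$\mathfrak p=\R\,{\rm Id}\oplus i\fg$ consists of the maps $M_y+iD$ with $y\in J$. It carries a
positive definite $G$-invariant quadratic form $B$ with
\[
 B(M_y+iD)=\tr y^2-\tfrac14(\tr y)^2+B(iD).
\]
Indeed, take $B({\rm Id})=3/4$ and a suitable multiple of the Killing form on $i\fg$.

\begin{theorem}\label{thm:four}
If $J$ has rank three, then $\conv(X_J)$ is a spectrahedron. It consists of all
$z\in J_\C$ for which the real quadratic form
\[
 Q_z(b,C)\,=\,2|b|^2+2\re\tr(b^\#z)+2\re\inner{Cz,b}+B(C)
\]
is positive semidefinite on $J_\C\oplus\mathfrak p$. Its boundary lies on the cubic
$1-|z|^2+2\re\det z=0$.
\end{theorem}

These four orbitopes have dimensions $12,18,30,54$, and the matrix inequalities
have sizes $21,35,66,133$.

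\begin{proof}
The form $Q_z$ is affine in $z$, the form $Q_0$ is positive definite, and the
condition $Q_z\succeq0$ is $G$-invariant. Write $b=x+ix'$ with $x,x'\in J$, and
$C=M_y+iD$. From $2\tr b^\#=(\tr b)^2-\tr b^2$ we get
\[
 Q_\one=|x+y|^2+(\tr x)^2-\tfrac14(\tr y)^2+\bigl(3|x'|^2-(\tr x')^2\bigr)+B(iD).
\]
As $3|u|^2\ge(\tr u)^2$ on $J$, this is at least $\frac1{12}(4\tr x+\tr y)^2$. So
$Q_z\succeq0$ on $\conv(X_J)$.

For the converse we may take $z=(z_1,z_2,z_3)$ diagonal. We recall why $\conv(T)$ is
the set of $z$ with
\begin{equation}\label{eq:elliptope}
 \begin{pmatrix}1&z_3&\bar z_2\\ \bar z_3&1&z_1\\ z_2&\bar z_1&1\end{pmatrix}\succeq0;
\end{equation}
compare \cite{LT}. The points of rank one are those of $T$. A point of rank $k$ is
relatively interior to a face of dimension at least $k^2-3$. Hence all extreme
points have rank one, and every boundary point lies on a chord of $T$. The
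determinant of \eqref{eq:elliptope} is the stated cubic.

It remains to show that $Q$ is singular along every chord of $T$. For then, as
$Q_0\succ0$, no diagonal $z$ outside $\conv(T)$ has $Q_z\succeq0$. Take $z\in T$, $b\in\C^3$
and $c\in\R^3$, and let $C$ be multiplication by $c+(\tr c)\one$. Expanding, with
$z_1z_2=\bar z_3$ and so on, gives
\[
 \tfrac12Q_z(b,C)=|w|^2+\re(z_1w_2w_3+w_1z_2w_3+w_1w_2z_3),\qquad w_j=b_j+c_jz_j .
\]
This vanishes if $w=\pm iz$. Write two generic points of $T$ as
$z^\pm_j=u_je^{\pm i\theta_j}$, and put $c_j=\cot\theta_j$ and $b_j=-u_j/\sin\theta_j$. Then
$b_j+c_jz_j^\pm=\pm iz^\pm_j$. So the positive semidefinite forms $Q_{z^+}$ and $Q_{z^-}$
have a common kernel vector. The other chords follow by continuity.
\end{proof}

\section{Centrally Symmetric Orbitopes}

\begin{theorem}\label{thm:main}
Let $X$ be a symmetric orbit. Suppose that some chord of $X$ meets the interior
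of $\calO$, as happens when $X=-X$. Then the following are equivalent:
\begin{enumerate}
\item $\calO$ is a spectrahedron;
\item $\calO$ is basic closed;
\item $X$ has independent frequencies;
\item $X$ is extrinsically symmetric.
\end{enumerate}
\end{theorem}

We say that $X$ has \emph{many boundary chords} if the chord from $v$ to $\exp(H)v$
lies in $\partial\calO$ for all $H$ in a nonempty open subset of $\fa$. We shall derive
this property from a linear dependence among frequencies.

A \emph{circuit} is a minimal linearly dependent set $\mu_1,\dots,\mu_k$ of nonzero
frequencies, other than a pair $\pm\mu$. It satisfies a primitive integer relation
$\sum n_j\mu_j=0$, and $\sum|n_j|\ge3$. It comes with functions
$\psi_j=\chi^{\lambda_j}_{\mu_j}$. We call the circuit \emph{good} if one of the following holds.
\begin{enumerate}
\item[(G1)] The map $(\psi_1,\dots,\psi_k)$ sends $X$ into the convex hull of the image of the flat.
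\item[(G2)] We have $\mu_j\in W\lambda_j$ for $j<k$ and $|n_k|\ge2$. Moreover $v^{\lambda_k}_{\mu_k}$ is an
eigenvector of the centralizer $L$ of the span of the circuit.
\end{enumerate}

\begin{lemma}\label{lem:circuit}
Given a good circuit, there is a nonempty open set of $H\in\fa$ for which some
nonzero function $\re\sum\gamma_j\psi_j$ attains its maximum over $X$ at both $v$ and
$\exp(H)v$. In particular, $X$ has many boundary chords.
\end{lemma}

\begin{proof}
Conjugating some $\psi_j$, we may assume that all $n_j$ are positive. Multiply $\psi_k$
by $e^{i\pi/n_k}$. The values of $(\psi_j)$ on the flat are then the points
$(e^{i\theta_j})$ with $\sum n_j\theta_j\equiv\pi$ modulo $2\pi$. For positive $t_j$ with
$\sum n_jt_j=\pi$, put
\[
 f_t=\sum_j\frac{n_j}{\sin t_j}\,\re\psi_j .
\]
We claim that $f_t$ is maximal on the flat at $\theta=\pm t$. Let
$d(s,\theta)=(\cos s-\cos\theta)/\sin s$. For $s,s'>0$ with $s+s'<\pi$,
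\[
 d(s,\theta)+d(s',\theta')-d(s+s',\theta+\theta')=
 \frac{|e^{-i\theta}\sin s'-\sin(s+s')+e^{i\theta'}\sin s|^2}{2\sin s\,\sin s'\,\sin(s+s')}\ \ge\ 0 .
\]
Indeed, both sides have the same nonconstant terms, and both vanish at
$(\theta,\theta')=(s,s')$. Merging terms in this way until two remain gives
\[
 \sum_j n_j\,d(t_j,\theta_j)\ \ge\ d(s,\theta)+d(\pi-s,\pi-\theta)=0
\]
for some $s$ and $\theta$. This is the claim.

Under (G1), the maximum of $f_t$ on the flat is its maximum on $X$. Under (G2), take
$t_j=\varepsilon$ for $j<k$. As $\varepsilon\to0$ we have $t_k\to\pi/n_k\le\pi/2$, so $\varepsilon f_t$ tends
to $\sum_{j<k}n_j\re\psi_j$. By Lemma~\ref{lem:perturb}(b), for a nonempty open set of $t$
the maximum of $f_t$ is attained on $L\cdot v=(L\cap K)A\cdot v$. All $\psi_j$ are
eigenfunctions of $L$, and so are invariant under $L\cap K$. Hence the maximum is
again attained on the flat.

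Finally, translate the maximizer with $\theta=-t$ to $v$. Then $\exp(H)v$ is also a
maximizer whenever $\inner{\mu_j,H}\equiv2t_j$ for all $j$. These $H$ fill an open set as
$t$ varies.
\end{proof}

To find good circuits we look at faces of $P_\lambda$. The \emph{mark} of a simple root
$\beta\in\Phi$ is $\inner{\lambda,\beta^\vee}$, and $\beta$ is \emph{marked} if this is positive. The
mark is even if $2\beta\in\Phi$. Call $\lambda$ \emph{simplicial} if no root is marked, or
if the only marked root has mark $1$ and is an end node of a component of type
$A_r$. For any other $\lambda$ we choose a set $I$ of simple roots as follows.
\begin{enumerate}
\item[(I)] If some root has mark $k\ge2$, let $I$ consist of one such root.
\item[(II)] Otherwise, if at least two roots are marked, let $I$ consist of two of them.
\item[(III)] Otherwise one root is marked. Let $I$ be a minimal connected subdiagram
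containing it that is not of type $A$ with this root at an end. Then $I$ has type
$G_2$, or else type $B_r$, $C_r$, $BC_r$ $(r\ge2)$ or $D_r$ $(r\ge3)$ with its first node marked.
\end{enumerate}
The face $F=\conv(W_I\lambda)$ is an edge, a centrally symmetric polygon, or a
crosspolytope. Its centre $c$ is the orthogonal projection of $\lambda$ to $I^\perp$. If
$c=0$, then $I$ is a union of components of the diagram and $F=P_\lambda$.

\begin{lemma}\label{lem:face}
If $c\ne0$, then $F$ contains a good circuit. It has the form $\{c\pm e,\,c+\delta\}$ in
case {\rm(I)} and $\{c\pm e,\,c\pm\delta\}$ in the other cases, where $c\pm e$ are vertices of $F$.
\end{lemma}

\begin{proof}
Let $I=\{\beta\}$. The frequency $\nu=\lambda-\beta$ from Lemma~\ref{lem:freq}(b) satisfies
$k\nu=(k-1)\lambda+s_\beta\lambda$. Let $L$ be the centralizer of the span of $\lambda$ and $\beta$. If
$\alpha\in\Sigma$ is a positive root of $L$, then $\nu+\alpha$ is not a weight of $V_\lambda$, because
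$\beta$ is simple and $\alpha\perp\beta$. The centralizer of $\fa$ in $\fk$ also annihilates
$v^\lambda_\nu$. So $v^\lambda_\nu$ is a highest weight vector of $L$ whose weight is central in
$\fl$. It is therefore an eigenvector of $L$, and (G2) holds.

In the other cases choose two pairs $c\pm e$ and $c\pm\delta$ of opposite vertices. They
form a circuit, as $c,e,\delta$ are linearly independent. Let $L$ be as in
Lemma~\ref{lem:levi}. The weight spaces in $F$ form an irreducible $L$-module. The
connected centre of $L$ acts on it by a character $\zeta$. On the derived group of $L$,
the functions $\chi_{c\pm e}$ become the functions $\chi_{\pm e}$ of that group, which are
complex conjugates. So on $L\cdot v$,
\begin{equation}\label{eq:levi}
 (\chi_{c+e},\chi_{c-e},\chi_{c+\delta},\chi_{c-\delta})=(\zeta y,\ \zeta\bar y,\ \zeta y',\ \zeta\bar y'),
 \qquad|\zeta|=1,\quad|y|,|y'|\le1 .
\end{equation}
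This is a convex combination of such points with $|y|=|y'|=1$, and those are values
on the flat. Lemma~\ref{lem:levi} now gives (G1).
\end{proof}

\begin{proposition}\label{prop:key}
A symmetric orbit has independent frequencies or many boundary chords.
\end{proposition}

\begin{proof}
Suppose $X$ does not have many boundary chords. Then there is no good circuit. By
(G2), every circuit in $E$ has all its coefficients equal to $\pm1$.

\smallskip
\emph{Step 1: Each $\lambda\in S$ is of one of the following kinds.}
\begin{enumerate}
\item[(i)] It is simplicial.
\item[(ii)] It is the sum of the fundamental weights of two components $A_1$.
\item[(iii)] It is the first fundamental weight of a component $B_r$, $C_r$ $(r\ge2)$,
$BC_r$ $(r\ge1)$ or $D_r$ $(r\ge3)$.
\end{enumerate}
Let $\lambda$ not be simplicial. Then $c=0$ by Lemma~\ref{lem:face}. In case (I) we have
$\lambda=\frac k2\beta$. If $k\ge3$, then $\{\lambda,\lambda-\beta\}$ is a circuit, and it satisfies (G2) as
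in the proof of that lemma. So $\lambda=\beta$. Apart from (ii) and (iii), this leaves
four possibilities, which we exclude in turn.

First, $P_\lambda$ may be an octagon or a dodecagon. But four pairwise independent
vectors in a plane always contain a circuit with a coefficient other than $\pm1$.

Second, $\lambda$ may be the long dominant root of $G_2$. Take a short root $\beta$ with
$\inner{\lambda,\beta^\vee}=3$. Then $\{\lambda,s_\beta\lambda,\lambda-\beta\}$ is a circuit with last coefficient
$3$. It spans the Cartan subspace of its factor, so it satisfies (G2).

Third, $\lambda$ may be the highest root of a component $A_1$ or $A_2$. Take $H\neq0$ in
the Cartan subspace of that factor $G_j/K_j$, and let $f(gK)$ be the squared length
of the projection of $H$ to $\Ad(g)\fk$. This function is nonnegative and not
constant, and it vanishes on the flat. It is a matrix coefficient of the $K$-fixed
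vector in ${\rm End}(\fg_j)$ given by the projection to $\fk_j$. The frequencies of that
vector lie in $\Phi\cup\{0\}$, and the only dominant ones are $\lambda$ and $0$. So $f$ is an
affine function on $V$, and all chords lie in $\partial\calO$.

Fourth, $\lambda$ may be the short dominant root of $G_2$. The orbit of $v^\lambda$ is then
either the group $G_2\subset SO(7)$ or the set $G_2/SO(4)$ of projection matrices onto
associative $3$-planes in $\R^7$. Any two elements of $SO(7)$ agree on some unit
vector, and any two $3$-planes have a common normal vector. In both cases all
chords lie in $\partial\calO$.

\smallskip
\emph{Step 2: On each factor, the nonzero components of the elements of $E$ form at
most one Weyl orbit up to sign.} By Step~1, this can fail only for the types
$B_2=C_2$, $A_3=D_3$ and $D_4$. In suitable coordinates, $E$ would then contain
$\pm e_1,\dots,\pm e_r$ and the orbit of $c'+\frac12(e_1+\dots+e_r)$, with $c'$ central. If
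$c'=0$, this gives a circuit with a coefficient $2$. If $c'\ne0$, the type is $A_3$ and
the orbit consists of four independent vectors. In a suitable order they satisfy
$\mu_1+\mu_2-\mu_3-\mu_4=2e_1$, which is again such a circuit.

\smallskip
\emph{Step 3: Conclusion.} Fix a point of a factor $G_j/K_j$. There is a probability
measure on the flat of this factor that reproduces the values, at that point, of
all functions $\chi_\mu$ from the orbit in Step~2. For an end node of $A_r$ with $r\ge2$
this is Lemma~\ref{lem:diag}. In all other cases the orbit consists of independent
vectors and their negatives, and it follows from $|\chi_\mu|\le1$. Taking product
measures, we see that every circuit in $E$ satisfies (G1). So $E$ contains no
circuit.

For $\lambda$ of kind (i), (ii) or (iii), the set $P_\lambda\cap(\lambda+\Z\Phi)$ lies in
$W\lambda\cup\{0\}$. By Lemma~\ref{lem:freq}(a), all nonzero frequencies are in $E$. Hence
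they are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:suff} gives $(3)\Rightarrow(4)\Rightarrow(1)$, and principal minors give
$(1)\Rightarrow(2)$. Suppose (2) holds and (3) fails. By Proposition~\ref{prop:key}, we
may apply Lemma~\ref{lem:basic} to $m(H)=\frac12(v+\exp(H)v)$. So the midpoint of every
chord lies in $\partial\calO$, and then so does the chord. This contradicts the hypothesis.
\end{proof}

\section{Irreducible Orbitopes}

The orbits in Theorem~\ref{thm:four} are preserved by the cube roots of unity. We
now show that no other spectrahedra arise from scalars of odd order.

\begin{theorem}\label{thm:irred}
Let $X$ be a symmetric orbit in an irreducible real representation $V$. Suppose $X$
is preserved by a linear map, other than the identity, that commutes with $G$. Then
$\calO$ is a spectrahedron if and only if one of the following holds:
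\begin{enumerate}
\item $X=-X$ and $X$ is extrinsically symmetric;
\item $X$ is linearly isomorphic to one of the four orbits in Theorem~\ref{thm:four}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:four} and~\ref{thm:main}, it remains to derive (2) when $\calO$ is a
spectrahedron and $X\ne-X$. Then $V=V_\lambda$ is a complex representation. In this proof,
frequencies are those of $v^\lambda$. The scalars that preserve $X$ form a cyclic group of
odd order $n\ge3$. A scalar $\zeta$ preserves $X$ exactly when $av=\zeta v$ for some $a\in A$.
Differences of frequencies generate the root lattices of the factors that act
nontrivially. So $\lambda$ has no central component and has order $n$ modulo $\Z\Phi$. In
particular, $P_\lambda\ne-P_\lambda$.

Suppose $\lambda$ is simplicial. Then $X=X_J$ with $J$ of rank $n$. If $n>3$, maximizing
$\sum_{j>4}\re z_{jj}$ exposes a face that is the corresponding orbitope of rank four.
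That orbitope is centrally symmetric and has dependent frequencies, so it is not a
spectrahedron. Hence $n=3$, which is (2).

From now on $\lambda$ is not simplicial, and we seek a contradiction. We have $c\ne0$, so
Lemma~\ref{lem:face} gives a good circuit in $F$. Let $\Lambda$ be the lattice it generates,
and let $\Gamma=\{a\in A:a^\mu=1\text{ for all }\mu\in\Lambda\}$. The \emph{level} of $\mu$ is
$\inner{\mu,H_0}$, where $H_0=c/|c|^2$. It equals $1$ on $F$, is an integer on $\Lambda$, and is
at most $1$ on $P_\lambda$, as $c$ is dominant. By Lemma~\ref{lem:freq}(a), the level of a
frequency in $\Lambda$ is congruent to $1$ modulo $n$.

\smallskip
\emph{Step 1: Some frequency $\nu\in\Lambda$ has level at most $1-n$.} Averaging midpoints of
chords over $\Gamma$ gives
\[
 m(H)=\sum_{\mu\in\Lambda}\tfrac12\bigl(1+e^{i\inner{\mu,H}}\bigr)v_\mu\ \in\ \calO .
\]
The functions in Lemma~\ref{lem:circuit} are $\Gamma$-invariant, so $m$ sends an open set to
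$\partial\calO$. If all frequencies in $\Lambda$ had level $1$, then $m(\pi H_0)=0$. This would
contradict Lemma~\ref{lem:basic}.

\smallskip
\emph{Step 2: Any such $\nu$ equals $-2c$ and is extreme.} We have
$(n-1)|c|\le|\nu|\le|\lambda|$ and $|\lambda|^2=|c|^2+|e|^2$. So it suffices to prove
\begin{equation}\label{eq:norm}
 |e|^2\le\tfrac34|\lambda|^2 .
\end{equation}
The set $I$ meets every component with a marked root. Otherwise the part of $\nu$ in
that component would be at least twice as long as that of $\lambda$. If only one
component has a marked root, it is $A_r$ $(r\ge2)$ or $E_6$, because $n\geq3$ is odd. If two
components do, we are in case (II), and neither is $A_1$, for the same reason. So
all of them have rank at least two.

In a component of rank at least two, the fundamental weight of $\beta$ satisfies
$|\omega_\beta|^2\ge|\beta|^2/3$, as one sees by projecting to a connected subdiagram of rank
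two. Fundamental weights have nonnegative inner products. This proves
\eqref{eq:norm} in case (I), where $e=\pm\frac k2\beta$. It also proves it in case (II) for
orthogonal roots $\beta,\beta'$, where $|e|^2=\frac14(|\beta|^2+|\beta'|^2)$.

In the remaining cases the type is $A_r$ or $E_6$, and we normalize $|\beta|^2=2$. In case
(II) with adjacent roots, $|e|^2=2$. The type is not $A_2$, since $\lambda\notin\Z\Phi$, and
projecting to a subdiagram $A_3$ gives $|\lambda|^2\ge11/4$. In case (III), $|e|^2=1$. Here
$|\lambda|^2\ge4/3$ unless $\lambda$ belongs to an inner node of $A_3$ or $A_4$. For $A_3$ the order
$n$ would be even. For $A_4$ we would have $n=5$, $|c|^2=1/5$ and $|\lambda|^2=6/5$, against
$(n-1)|c|\le|\lambda|$. This proves \eqref{eq:norm}.

\smallskip
\emph{Step 3: The orbitope has a face that is not exposed.} The centralizer $L$ of $\nu$
is that of $c$, and $F$ is the face of $P_\lambda$ of level $1$. As in \eqref{eq:levi}, on
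$L\cdot v$ we have
\[
 \chi_{c+e}=e^{i\theta}y,\qquad\chi_{c-e}=e^{i\theta}\bar y,\qquad\chi_\nu=e^{-2i\theta},\qquad|y|\le1 .
\]
For small $\varepsilon>0$, Lemma~\ref{lem:perturb}(b) shows that
$f=\re\bigl(\varepsilon\chi_{c+e}+\varepsilon\chi_{c-e}-\frac12\chi_\nu\bigr)$ is maximal only on $L\cdot v$. There
\[
 f=\tfrac12+\varepsilon^2(\re y)^2-(\cos\theta-\varepsilon\re y)^2 .
\]
Put $\theta_0=\arccos\varepsilon$. The maximizers form the two sets
\[
 X_\pm=\{x\in L\cdot v:\chi_{c+e}(x)=\chi_{c-e}(x)=e^{\pm i\theta_0}\}.
\]
On $X_\pm$ we have $\frac12(\chi^\lambda_{c+\delta}+\chi^\lambda_{c-\delta})=e^{\pm i\theta_0}\eta$, where $\eta$ is real and
at most $1$. In cases (II) and (III) this follows from \eqref{eq:levi}. In case (I),
Lemma~\ref{lem:perturb}(a) puts $X_\pm$ in the orbit of the centralizer of $c$ and $e$. The
functions $\chi^\lambda_{c\pm\delta}$ are eigenfunctions of this group, by Lemma~\ref{lem:face} and
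the symmetry $s_\beta$. So it suffices to check the claim on the flat, where it is clear.

Choose $\gamma\in\C$ with $\re(\gamma e^{i\theta_0})=0<\re(\gamma e^{-i\theta_0})$. The linear function
\[
 \re\bigl(\gamma\,(2\chi_{c+e}-\chi^\lambda_{c+\delta}-\chi^\lambda_{c-\delta})\bigr)
\]
is nonnegative on the face $\conv(X_+\cup X_-)$. Its zeros there form a
$\Gamma$-invariant face $\mathcal F$ of $\calO$. This face contains $X_+$, and it contains a point
of $X_-$ exactly when $\eta=1$ at that point.

All faces of a spectrahedron are exposed \cite{RG}. So some linear function $h$
exposes $\mathcal F$, and by averaging we may take it $\Gamma$-invariant. The frequency $c+\delta$
is not in the lattice generated by $c\pm e$. Choose $a\in A$ with $a^{c\pm e}=1$ and
$a^{c+\delta}\ne1$, and put $x(\theta)=\exp(\theta H_0)v$. Then $x(\theta_0)$, $ax(\theta_0)$ and
$x(-\theta_0)$ lie in $\mathcal F$, but $ax(-\theta_0)$ does not.

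On the flat, $h$ involves only frequencies in $\Lambda$. By Step~2 these have level $1$ or
equal $\nu$, and $a^\nu=1$. Therefore
\[
 h(ax(\theta))-h(x(\theta))=\re(\kappa e^{i\theta})\qquad\text{for some }\kappa\in\C .
\]
Both terms on the left attain the maximum of $h$ at $\theta_0$. So the right side has a
double zero, and $\kappa=0$. But then $ax(-\theta_0)\in\mathcal F$, a contradiction.
\end{proof}

\section{Grassmann, Veronese and Tautological Orbitopes}

Condition (3) of Theorem~\ref{thm:main} can be read off from a parametrization of
the flat.

\begin{corollary}\label{cor:grass}
Let $1\le d<n$. The Grassmann orbitope $\mathcal G_{d,n}\subset\wedge_d\R^n$ is basic closed if
and only if $\min(d,n-d)\le2$. The special Lagrangian facet of $\mathcal G_{3,6}$ is a
spectrahedron.
\end{corollary}

\begin{proof}
We may assume $d\le n-d$. The flat consists of the vectors
$\bigwedge_{j\le d}(\cos\theta_j\,e_j+\sin\theta_j\,e_{d+j})$. Its frequencies are
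$(\pm1,\dots,\pm1)$, and they are independent exactly when $d\le2$. The special
Lagrangian facet is the orbitope of $SU(3)/SO(3)$ in the $12$-dimensional
representation ${\rm Sym}_2\C^3$. This is the first case of Theorem~\ref{thm:four}.
\end{proof}

\begin{corollary}
Let $n,n_1,\dots,n_m\ge2$ and $m\ge3$. The unit ball of the nuclear norm on
$\R^{n_1}\otimes\dots\otimes\R^{n_m}$ is not basic closed. If $m$ is odd, then the Veronese
orbitope $\conv\{x^{\otimes m}:x\in\R^n,\ |x|=1\}$ is not basic closed.
\end{corollary}

\begin{proof}
Both orbits are centrally symmetric. Their frequencies are $(\pm1,\dots,\pm1)\in\R^m$
and $\pm1,\pm3,\dots,\pm m\in\R$, respectively.
\end{proof}

For $n=2$ the second statement is Sinn's theorem on Barvinok--Novik orbitopes
\cite{Sinn}. We turn to tautological orbitopes.

\begin{corollary}
Let $G\subset SO(n)$ be a closed connected subgroup that acts irreducibly on $\R^n$ and
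has a nontrivial centre. Then $\conv(G)$ is a spectrahedron if and only if $G$ is one
of $SO(2m)$, $U(m)$, $Sp(m)$ and $SU(3)$ in its standard representation. Moreover,
$\conv(SU(m))$ is basic closed if and only if $m\le3$.
\end{corollary}

\begin{proof}
The set $G$ is a symmetric orbit of $G\times G$, and its span is irreducible. Here $\Phi$
is the root system of $G$, and the frequencies are the weights of $\C^n$. They are
independent for $SO(2m)$, $U(m)$ and $Sp(m)$, while $SU(3)$ is covered by
Theorem~\ref{thm:four}.

Conversely, let $\conv(G)$ be a spectrahedron. If $-{\rm Id}\notin G$, the proof of
Theorem~\ref{thm:irred} gives $G=SU(3)$. Otherwise the weights are independent, and $G$
does not have many boundary chords by Lemma~\ref{lem:basic}. So the highest weight is
listed in Step~1 of Proposition~\ref{prop:key}. Kind (i) with independent weights gives
$U(m)$ or $Sp(1)$. Kind (ii) gives $SO(4)$. Kind (iii) gives the remaining symplectic
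and orthogonal groups, and $SO(2m+1)$ has trivial centre.

For $m\ge4$, the body $\conv(SU(4))$ is the intersection of $\conv(SU(m))$ with an
affine subspace, and it is not basic closed by Theorem~\ref{thm:main}.
\end{proof}

Our results do not classify all spectrahedral orbitopes of symmetric orbits. By
Theorem~\ref{thm:main}, in any further example every chord lies in the boundary.
Reducible examples exist, such as the universal Carath\'eodory orbitopes of
\cite{SSS}. In the irreducible case, Theorem~\ref{thm:irred} leaves open exactly the
highest weights $\lambda\in\Z\Phi$.

\begin{question}
Let $X$ be a symmetric orbit in an irreducible representation with highest weight in
$\Z\Phi$. If $\conv(X)$ is a spectrahedron, must $X$ be extrinsically symmetric?
\end{question}

\end{document}
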